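\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cM}{{\cal M}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\dd}{{\rm d}}
\newcommand{\kk}{{\bf k}}
\newcommand{\ee}{{\bf e}}
\newcommand{\nn}{{\bf n}}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Elastic Vector Meson Production with Exact Skewing\\
and Fermi Motion to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the leading order two gluon amplitude for $\gamma^*p\to Vp$ in
closed form to all orders in the quark velocity $v$, for arbitrary
virtuality, skewness and helicities. At non-zero skewness it had been known
to order $v^2$. The unpolarized gluon enters through just two integrals, and
no order in $v$ is more singular than the first correction. At small $x$ the
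two integrals differ by a factor $(1+\lambda)(1+\lambda/2)$, so that skewing
cannot be described by the overall factor $R_g$. In the parton-hadron duality
model this lowers $\sigma_L/\sigma_T$ for the $\rho$ at large $Q^2$ by 26\%
for $\lambda=0.2$. For photoproduction we also give the impact factor which
resums the leading high-energy logarithms, in closed form to all orders in $v$.
\end{abstract}

\section{Introduction}
Can one correct separately for the skewing of the gluons and for the motion
of the quarks in elastic vector meson production? At small $x$ this is common
practice. One starts from \cite{Ryskin,Brodsky}
\begin{equation}
\frac{\dd\sigma_T}{\dd t}\Big|_{t=0}=\frac{\Gamma_{ee}M^3\pi^3\alpha_s^2}
{48\,\alpha\,\Qb^8}\,\big[x_Pg(x_P,\Qb^2)\big]^2,\qquad
\sigma_L=\frac{Q^2}{M^2}\,\sigma_T\,,
\label{lo}
\end{equation}
where $M$ is the meson mass, $\Qb^2=(Q^2+M^2)/4$ and
$x_P=(Q^2+M^2)/(Q^2+W^2)$. Fermi motion is added through a wave function or
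through parton-hadron duality (PHD) \cite{MRT1,MRT2}. For a gluon
$xg\sim x^{-\lambda}$ the amplitude is then given a real part and multiplied
by \cite{SGMR}
\begin{equation}
R_g=\frac{2^{2\lambda+3}}{\sqrt\pi}\,
\frac{\Gamma(\lambda+5/2)}{\Gamma(\lambda+4)}\,.
\label{rg}
\end{equation}
This is the scheme reviewed in \cite{Teubner}. We will see that it misses a
term of leading order in $\alpha_s$, and that the two effects can be treated
together without expanding in either of them.

After fixing the notation we recall earlier work in Section~2. In Section~3
we bring the two gluon amplitude into a compact form and study the integrals
it contains. Section~4 gives the main result, Eqs.~(\ref{main}) and
(\ref{coef}), applies it to heavy quarkonia and to the PHD model, and adds
the transverse momentum of the gluons. In Section~5 we summarize and state
the limits of the calculation.

\subsection{The basic picture}
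The photon and the meson move along $+z$ and the proton along $-z$, with
$a^\pm=(a^0\pm a^3)/\sqrt2$. In the hard subprocess we neglect $t$ and the
proton mass. With $P=(p+p')/2$ the proton loses the momentum $2\xi P^-$, where
\begin{equation}
4\xi\,q^+P^-=Q^2+M^2,\qquad \xi=\frac{x_P}{2-x_P}\,.
\label{kin}
\end{equation}
Let $E^{ai}(\tau)=G^{a\,-i}$ be the gluon field strength at $x^+=\tau$. In
light cone gauge the skewed (generalized) gluon distributions are contained
in \cite{Diehl}
\begin{equation}
F^{ij}(x,\xi)=\frac1{P^-}\int\frac{\dd\tau}{2\pi}\,e^{ixP^-\tau}
\langle p'|E^{ai}(-\tau/2)\,E^{aj}(\tau/2)|p\rangle\,.
\label{gpd}
\end{equation}
The trace $F=F^{ii}$ is even in $x$ and becomes $xg(x)$ in the forward limit.
With $\ee_h=(1,ih)/\sqrt2$, $h=\pm1$, the helicity distribution $\tilde F$ is
given by $2e_h^{*i}F^{ij}e_h^j=F+h\tilde F$. The gluon transversity is
contained in $e_h^iF^{ij}e_h^j$.

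The photon splits into quarks of mass $m$ with momentum fractions $z$ and
$\bar z=1-z$ and transverse momenta $\pm\kk$. Its wave function in the colour
singlet channel is
\begin{equation}
\psi=e\,e_q\sqrt{N_c}\;\frac VD\,,\qquad D=\kk^2+m^2+z\bar zQ^2\,.
\label{psi}
\end{equation}
Up to overall signs, $V=\bar u_1\boldsymbol\gamma\!\cdot\!\ee_h v_2$ for
transverse photons and $V=(Q/q^+)\,\bar u_1\gamma^+v_2$ for longitudinal
ones. At fixed $z$ and fixed light cone helicities $V=V_0+V_1$, where $V_0$
is independent of $\kk$ and $V_1$ is linear in $\kk$ (see Section~4.1).

\section{Some earlier treatments}
We list only the work closest to ours.\\[2mm]
$\bullet$ \emph{High-energy limit.} Wave function effects were estimated in
\cite{RRML,FKS}, and the order $v^2$ was obtained in the dipole picture in
\cite{Dipole}. Ivanov and Nikolaev \cite{IN} constructed the exact $S$ and
$D$ wave vertices. In these calculations, as in the PHD model, skewing is
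either neglected or put into the gluon distribution as an overall
correction. The status of that correction is examined in
\cite{DWB,KSS}.\\[2mm]
$\bullet$ \emph{Collinear factorization.} At $v=0$ the amplitude is known to
next-to-leading order \cite{NLO} and with high-energy resummation \cite{HEF}.
The order $v^2$ was studied for longitudinal photons at large $Q^2$ in
\cite{Hoodbhoy} and for the polarized gluon in \cite{VM}. Blask et al.\
\cite{Blask} derived the order $v^2$ for photoproduction at arbitrary $\xi$.
They found large corrections and double poles at $x=\pm\xi$, which they
regulated with a cut-off. The leading relativistic correction has since been
combined with high-energy resummation \cite{Nefedov}. Infrared divergences
at order $\alpha_sv^2$ are reported in \cite{ChenChen}.\\[2mm]
$\bullet$ \emph{Open quark pairs.} The amplitude for
$\gamma^*p\to q\bar q\,p$ with skewed gluons is known for massless
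\cite{BI} and for massive quarks \cite{Pang,Bellotti}. It has double poles,
as does the transverse amplitude for light mesons \cite{MP}. Section~3.1 is a
short derivation of this known amplitude in a form suited to projection on
a meson.\\[2mm]
$\bullet$ \emph{Resummation in $v$.} We use the method which Bodwin and
collaborators \cite{BKL,BCKLY} developed for quarkonium decays and
production in $e^+e^-$ annihilation.

\section{The two gluon exchange amplitude}
\subsection{The basic formula}
For two collinear gluons in a colour singlet the three gluon vertex does not
contribute. The remaining six diagrams are those of QED, multiplied by
$\delta^{ab}/(2N_c)$. The gluons form a plane wave $A^i(x^+)$, and by abelian
gauge invariance we may replace it by the potential $A^-=\pm x^iE^i(x^+)$.
This potential couples through $\gamma^+$. It therefore conserves $z$ and the
light cone helicities, creates no pairs and gives no instantaneous terms.
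Acting on a singlet pair it is the dipole interaction
$\pm gT^a\,{\bf b}\!\cdot\!{\bf E}^a$, where
${\bf b}=i\,\partial/\partial\kk$ is the transverse separation.

Only one time ordering is left. The photon splits, the pair takes up the
momentum $(x+\xi)P^-$, and then it takes up $(\xi-x)P^-$. By (\ref{gpd})
these two Fourier components have the weight $(P^-)^2F^{ij}\dd x$. With
$D_M=z\bar z(Q^2+M^2)$ the two energy denominators are $D/(2z\bar zq^+)$ and
$D_1/(2z\bar zq^+)$, where
\begin{equation}
D_1=D-\frac{x+\xi}{2\xi}\,D_M-i\epsilon\,.
\end{equation}
Since $2z\bar zq^+P^-=D_M/(2\xi)$, the amplitude is
\begin{equation}
\cM=\frac{\pi\alpha_sD_M^2}{2N_c\,\xi^2}\int_{-1}^1\dd x\,F^{ij}(x,\xi)\;
b^i\,\frac1{D_1}\,b^j\,\psi\,.
\label{off}
\end{equation}
Carrying out the derivatives $\partial_i=\partial/\partial k^i$ gives
\begin{equation}
b^i\frac1{D_1}b^j\psi=-\frac{\partial_i\partial_j\psi}{D_1}
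+\frac{2k^i\partial_j\psi}{D_1^2}\,.
\end{equation}
Because $D\psi$ is at most linear in $\kk$, we have
\begin{equation}
D\,\partial_i\partial_j\psi=-2\left(\delta^{ij}+k^i\partial_j+k^j\partial_i\right)\psi\,.
\label{second}
\end{equation}
For a final pair of invariant mass $M$ we may now put $D=D_M$, so that
$D_1=D\,(\xi-x-i\epsilon)/(2\xi)$. The result is
\begin{equation}
\cM=\frac{2\pi\alpha_s}{N_c\,\xi}
\left(\cI+2\cJ^{ij}k^i\partial_j\right)\psi\,,
\label{basic}
\end{equation}
with
\begin{equation}
\cI=\int_{-1}^1\frac{\dd x\,F}{\xi-x-i\epsilon}\,,\qquad
\cJ^{ij}=\int_{-1}^1\dd x\left[\frac{F^{ij}+F^{ji}}{2(\xi-x-i\epsilon)}
+\frac{\xi\,F^{ij}}{(\xi-x-i\epsilon)^2}\right].
\label{IJ}
\end{equation}
We write $\cJ=\cJ^{ii}$, $2e_h^{*i}\cJ^{ij}e_h^j=\cJ+h\tilde\cJ$ and
$\cJ_h=2e_h^i\cJ^{ij}e_h^j$. For the unpolarized gluon the bracket in
(\ref{basic}) is simply $\cI+\cJ\,\kk\!\cdot\!\partial/\partial\kk$.

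\subsection{The two skewed integrals}
\emph{Existence.} An integration by parts gives
\begin{equation}
\cJ=\int_{-1}^1\dd x\,\frac{F-\xi\,\partial_xF}{\xi-x-i\epsilon}\,.
\label{parts}
\end{equation}
Thus $\cJ$ is finite whenever $\partial_xF$ is H\"older continuous at
$x=\xi$, and likewise for the polarized integrals. The need for a continuous
slope is known from dijets, and leading order evolution does not generate a
discontinuity \cite{BI,Pang}. The $i\epsilon$ is fixed by the time ordering
in (\ref{off}). Removing an interval $|x-\xi|<\delta\,\xi$ instead would add
the spurious term $2F(\xi,\xi)/\delta$.

The absorptive parts are $\pi F$ for $\cI$ and $\pi(F-\xi\,\partial_xF)$ for
$\cJ$, both at $x=\xi$. This shows what is lost if one sets the smaller gluon
momentum $x-\xi$ to zero from the start, as in \cite{Teubner}. The cut of
(\ref{off}) lies at $x-\xi=2\xi(D-D_M)/D_M$. This vanishes on shell, but its
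derivative with respect to $\kk$ does not. \emph{Multiplying by $R_g$
amounts to setting $\cJ=\cI$.}\\[2mm]
\emph{Conformal moments.} Let
${\cal C}=(x^2-\xi^2)\,\partial_x^2-2x\,\partial_x+2$. Its adjoint maps
$1/(\xi-x)$ to $2/(\xi-x)+2\xi/(\xi-x)^2$, and therefore
$\cJ[F]=\frac12\,\cI[{\cal C}F]$. The conformal partial waves
$(\xi^2-x^2)^2\,C^{5/2}_{j-1}(x/\xi)$ are eigenfunctions of ${\cal C}$ with
eigenvalue $(j+1)(j+2)$. Wave by wave,
\begin{equation}
\cJ=\tfrac12(j+1)(j+2)\,\cI\,.
\label{conf}
\end{equation}
In particular $\cJ=3\,\cI$ for the asymptotic distribution, $j=1$.\\[2mm]
\emph{Small $x$.} For $xg=Cx^{-\lambda}$, $0<\lambda<1$, take a double
distribution with a normalized even profile $\omega\ge0$,
\begin{equation}
F(x,\xi)=C\int_{-1}^1\dd a\;\omega(a)\,|x-a\xi|^{-\lambda}\,.
\end{equation}
The distribution on which (\ref{rg}) is based has
$\omega\propto(1-a^2)^{\lambda+1}$ \cite{SGMR,MR}. For $\xi\to0$ the $x$
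integration extends to infinity, and we can use
\[
\int_{-\infty}^\infty\frac{\dd x\,|x|^{-\lambda}}{c-x-i\epsilon}
=\pi\left(i+\tan\frac{\pi\lambda}2\right)c^{-\lambda}
\]
and its derivative with respect to $c$, at $c=\xi(1-a)$. Defining
$\omega_s=\int\dd a\,\omega(a)(1-a)^{-s}$ we find
\begin{equation}
\cI=\pi\left(i+\tan\frac{\pi\lambda}2\right)C\xi^{-\lambda}\,\omega_\lambda\,,
\qquad
\kappa\equiv\frac\cJ\cI=1+\lambda\,\frac{\omega_{\lambda+1}}{\omega_\lambda}\,.
\end{equation}
For the profile of \cite{SGMR} these are beta functions. They give
$2^\lambda\omega_\lambda=R_g$ and
$\omega_{\lambda+1}/\omega_\lambda=(\lambda+3)/2$, so that
\begin{equation}
\cI=\pi\left(i+\tan\frac{\pi\lambda}2\right)R_g\,x_Pg(x_P)\,,\qquad
\kappa=(1+\lambda)\left(1+\frac\lambda2\right).
\label{kappa}
\end{equation}
This is (\ref{conf}) continued to $j=\lambda$. The second skewing factor
$\kappa$ equals 1.32 for $\lambda=0.2$ and about 1.5 for $\lambda=0.3$.
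The effect is not special to this profile. The difference
$\omega_{\lambda+1}-\omega_\lambda=\int\dd a\,\omega(a)\,a\,(1-a)^{-\lambda-1}$
is non-negative for even $\omega\ge0$. Hence $\kappa\ge1+\lambda$ for every
such profile for which the integral exists.

\section{Vector mesons to all orders in the velocity}
\subsection{The spin structure}
In the rest frame of the pair the quark has velocity $v\nn$, with polar and
azimuthal angles $\theta$ and $\varphi$. We define
\begin{equation}
r=\frac{2m}M=\sqrt{1-v^2}\,,\qquad N=4z\bar z=1-v^2\cos^2\theta\,,\qquad
\beta=\frac{M^2}{Q^2+M^2}\,.
\end{equation}
Then
\begin{equation}
v^2\sin^2\theta=N-r^2,\qquad D=N\Qb^2,\qquad
w\equiv\frac{\kk^2}D=\beta\left(1-\frac{r^2}N\right).
\label{wdef}
\end{equation}
The Dirac equation implies
$\bar u_1=\bar u_1\gamma^+(\gamma\!\cdot\!p_1+m)/(2p_1^+)$ and
$v_2=(\gamma\!\cdot\!p_2-m)\gamma^+v_2/(2p_2^+)$. Inserting both into the
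transverse vertex we obtain
\begin{equation}
V=\frac1{2z\bar zq^+}\,\bar u_1\gamma^+\Big[m\,\boldsymbol\gamma\!\cdot\!\ee_h
-(\kk\!\cdot\!\ee_h)\,(z-\bar z+h\Sigma^3)\Big]v_2\,,
\label{split}
\end{equation}
where $\Sigma^3$ is the Dirac spin matrix. At fixed light cone helicity
$\gamma^+u_1$ and $\gamma^+v_2$ do not depend on $\kk$. The two terms are
therefore $V_0$ and $V_1$, and
$\partial_jV=e_h^j\,V_1/(\kk\!\cdot\!\ee_h)$. For longitudinal photons
$V_1=0$. With $\kk=(\kk\!\cdot\!\ee_h)\ee_h^*+(\kk\!\cdot\!\ee_h^*)\ee_h$,
Eq.~(\ref{basic}) becomes
\begin{align}
\cM=\frac{2\pi\alpha_s\,e\,e_q}{\sqrt{N_c}\,\xi\,\Qb^2}\,\frac1N\Big\{&
V(\cI-2w\cJ)+V_1(\cJ+h\tilde\cJ)\nonumber\\
&+e^{-2ih\varphi}(V_1-wV)\,\cJ_h-e^{2ih\varphi}\,wV\cJ_{-h}\Big\}\,.
\label{open}
\end{align}
For longitudinal photons either value of $h$ may be used.\footnote{The
combinations $\cI+(1-2w)\cJ$, $\cI-2w\cJ$, $\cJ$ and $\tilde\cJ$ have, up to
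normalization, the four kernels of Eq.~(69) of \cite{Bellotti}.}

To project on partial waves we pass to canonical spin states, with Pauli
spinors $\chi$ and $\chi'$. In the rest frame
$\gamma^+/q^+=(\gamma^0+\gamma^3)/M$, $\bar u_1\gamma^0v_2=0$ and
\begin{align*}
\bar u_1\gamma^iv_2&=M\chi^\dagger\big[\sigma^i-(1-r)\,n^i\,
\boldsymbol\sigma\!\cdot\!\nn\big]\chi',\\
\bar u_1\gamma^0\gamma^iv_2&=M\chi^\dagger\big[r\sigma^i+(1-r)\,n^i\,
\boldsymbol\sigma\!\cdot\!\nn\big]\chi'.
\end{align*}
For $i=1,2$ the bilinear $\bar u_1\gamma^3\gamma^iv_2$ is proportional to
$\chi^\dagger\chi'$ and creates only a spin singlet. The triplet parts of $V$,
$V_0$ and $V_1$ thus have the form
$M\chi^\dagger\boldsymbol\sigma\!\cdot\!{\bf S}\chi'$, with the vectors
\begin{equation}
{\bf S}=\ee-(1-r)\,\nn\,(\nn\!\cdot\!\ee)\,,\quad
{\bf S}_0=\frac rN\big[r\,\ee+(1-r)\,\nn\,(\nn\!\cdot\!\ee)\big]\,,\quad
{\bf S}_1={\bf S}-{\bf S}_0\,.
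\label{spin}
\end{equation}
Here $\ee=\ee_h$. For longitudinal photons only ${\bf S}$ occurs, with
$\ee=\hat{\bf z}$ and an extra factor $Q/M$.

The $^3S_1$ state with polarization $\ee'$ is picked out by the angular
average $\av{\ee'^*\!\cdot{\bf S}}$. For $\ee'=\ee$,
Eqs.~(\ref{wdef}) and (\ref{spin}) give\footnote{These are the overlaps with
the $S$ wave vertex of \cite{IN}, written in our variables.}
\begin{gather}
s_L=\hat{\bf z}\!\cdot\!{\bf S}=\frac{r+N}{1+r}\,,\qquad
s_T=\ee_h^*\!\cdot\!{\bf S}=\frac{2+2r+r^2-N}{2(1+r)}\,,\nonumber\\
s_1=\ee_h^*\!\cdot\!{\bf S}_1=\frac{(N-r^2)(2+r-N)}{2(1+r)N}\,.
\label{sfac}
\end{gather}
For helicity flip, $\ee'^*=\ee_h$, they give
\begin{equation}
e^{-2ih\varphi}\,\ee_h\!\cdot({\bf S}_1-w{\bf S})
=-\frac{N-r^2}{2(1+r)}\left(1+\frac rN-w\right).
\label{sflip}
\end{equation}
All other $S$ wave projections vanish after the $\varphi$ integration.

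The electromagnetic current creates the same state with the weight
$n_S=\av{\ee^*\!\cdot{\bf S}}=(2+r)/3$. We let $\cA$ denote the projection of
$\{\ldots\}/N$ in (\ref{open}), divided by $Mn_S$ and without the factor
$Q/M$. Then
\begin{equation}
\boxed{\;\begin{aligned}
\cA_L&=a_L\,\cI-\beta\,b_L\,\cJ\,,\\
\cA_T&=a_T\,\cI+(c_T-\beta\,b_T)\,\cJ+h\,c_T\,\tilde\cJ\,,\\
\cA_{\rm flip}&=-\left(\tfrac14b_L-\beta\,b_F\right)\cJ_h\,.
\end{aligned}\;}
\label{main}
\end{equation}
The coefficients are the averages
\begin{gather}
a_{L,T}=\frac1{n_S}\av{\frac{s_{L,T}}N},\qquad
b_{L,T}=\frac2{n_S}\av{\Big(1-\frac{r^2}N\Big)\frac{s_{L,T}}N},\nonumber\\
c_T=\frac1{n_S}\av{\frac{s_1}N},\qquad
b_F=\frac{\av{(1-r^2/N)^2}}{2(1+r)\,n_S}\,.
\label{aver}
\end{gather}
Each integrand is a quadratic polynomial in $1/N$, and
\[
\av{\frac1N}=\Lambda\equiv\frac1{2v}\ln\frac{1+v}{1-v}\,,\qquad
\av{\frac1{N^2}}=\frac12\left(\frac1{r^2}+\Lambda\right).
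\]
With $Z=3/[(1+r)(2+r)]$ we arrive at
\begin{equation}
\boxed{\;\begin{aligned}
a_L&=Z\,[1+r\Lambda]\,,\\
b_L&=Z\,[2-r+r(2-2r-r^2)\Lambda]\,,\\
a_T&=\tfrac12Z\,[(2+2r+r^2)\Lambda-1]\,,\\
b_T&=\tfrac12Z\,[(4+4r+2r^2-2r^3-r^4)\Lambda-4-2r-r^2]\,,\\
c_T&=\tfrac14Z\,[(4+2r-r^3)\Lambda-4-r]\,,\\
b_F&=\tfrac14Z\,[2+r^2-r^2(4-r^2)\Lambda]\,.
\end{aligned}\;}
\label{coef}
\end{equation}
Through order $v^4$ these read
\begin{gather}
a_L=1+\tfrac13v^2+\tfrac7{45}v^4,\qquad
a_T=1+\tfrac13v^2+\tfrac29v^4,\qquad
c_T=\tfrac13v^2+\tfrac29v^4,\nonumber\\
b_L=\tfrac43v^2+\tfrac{28}{45}v^4,\qquad
b_T=\tfrac43v^2+\tfrac{22}{45}v^4,\qquad
b_F=\tfrac2{15}v^4.
\label{expand}
\end{gather}
The dependence on $v$ has separated completely from the $x$ integration. No
pole beyond the double pole appears at any order, and the condition given
below (\ref{parts}) makes all orders finite at once. In a conformal partial
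wave expansion, by (\ref{conf}), the whole correction to the unpolarized
amplitude is a quadratic polynomial in $j$.

\subsection{Heavy quarkonia}
In non-relativistic QCD \cite{BBL} the two-quark $S$ wave part of an
amplitude is a series in matrix elements $\langle\vec k^{\,2n}\rangle$ of the
relative momentum. Its coefficients are the Taylor coefficients of the
on-shell $^3S_1$ amplitude in $y=\vec k^{\,2}/m^2$, where $M^2=4m^2(1+y)$ and
$v^2=y/(1+y)$. Equations (\ref{open}) and (\ref{main}) therefore fix all
tree-level coefficients of this series. At fixed $\xi$ they are generated by
$n_S\cA/\Qb^2$, times $Q/M$ for longitudinal photons. Since
$r=(1+y)^{-1/2}$ and $\Lambda=(1+y)\av{(1+y\sin^2\theta)^{-1}}$, this
function is analytic for $|y|<1$.

For a spin-independent potential the dimensionally regularized matrix
elements obey $\langle\vec k^{\,2n}\rangle=\langle\vec k^{\,2}\rangle^n$, up
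to relative corrections of order $v^2$ \cite{BKL,BCKLY}. With this relation
the series sums to the on-shell amplitude at
$\vec k^{\,2}=\langle\vec k^{\,2}\rangle$. So does the series for the decay
constant $f_V$, and the wave function at the origin cancels in the ratio:
\begin{equation}
\cM_T=\frac{2\pi\alpha_s\,e\,e_qf_VM}{N_c\,\xi\,\Qb^2}\,\cA_T\,.
\end{equation}
Using $e^2e_q^2f_V^2=3M\Gamma_{ee}/\alpha$ and $\xi\simeq2\Qb^2/W^2$, the
cross section at high energy is
\begin{equation}
\frac{\dd\sigma_T}{\dd t}=\frac{\Gamma_{ee}M^3\pi\,\alpha_s^2}{48\,\alpha\,\Qb^8}
\left(|\cA_T|^2+|\cA_{\rm flip}|^2\right).
\label{xsec}
\end{equation}
For $\sigma_L$ the bracket is replaced by $(Q^2/M^2)|\cA_L|^2$. Spin sums and
averages are understood.

There are two direct checks. At $v=0$, with $\cI\to i\pi x_Pg$, we recover
(\ref{lo}) including its normalization. Secondly, the normalization of
\cite{Blask} corresponds to $r\,n_S\cA_T$. For $Q^2=0$ and the unpolarized
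gluon, (\ref{expand}) gives
\begin{equation}
r\,n_S\cA_T=\Big(1-\frac{v^2}3\Big)\cI-v^2\cJ
=\xi\int\dd x\,F\left[\frac1{\xi^2-x^2}
+\frac{v^2}3\,\frac{x^2-7\xi^2}{(\xi^2-x^2)^2}\right]
\end{equation}
to first order, where we symmetrized in $x$ and $\xi\to\xi-i\epsilon$ is
implied. This is their result, Eqs.~(2.12) and (2.23) of \cite{Blask}.

In photoproduction $\cA_T/\cI=a_T-\kappa\,(b_T-c_T)$. The integrand of
$b_T-c_T$ is a positive multiple of $(N-r^2)(2+3r+2r^2-N)\ge0$. Skewing
therefore lowers this ratio for every $v>0$. As an illustration take
$v^2=1/4$, which for the $J/\psi$ means $m=1.34$~GeV. Then
$\cA_T/\cI=1.101-0.270\,\kappa$, with the consequences shown in
Table~\ref{tab}. At small $x$ the second skewing factor lowers the cross
section by a further 20\%. The resummation also removes the sizeable
ambiguity of a first order result with respect to the expansion parameter.

\begin{table}[htb]
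\begin{center}
\begin{tabular}{lccc}
\hline
 & $\kappa=1$ & $\kappa=1.32$ & $\kappa=3$\\
 & (overall $R_g$) & ($\lambda=0.2$) & (asymptotic $F$)\\
\hline
$\cA_T$ to first order in $y$ & 0.60 & 0.45 & 0.012\\
$\cA_T$ to first order in $v^2$ & 0.69 & 0.57 & 0.11\\
all orders, Eq.~(\ref{coef}) & 0.69 & 0.55 & 0.085\\
\hline
\end{tabular}
\end{center}
\caption{The Fermi motion factor $|\cA_T/\cI|^2$ for $Q^2=0$ and $v^2=1/4$,
at fixed leptonic width.}
\label{tab}
\end{table}

\subsection{Parton-hadron duality and the ratio $L/T$}
The PHD model integrates the $J^{PC}=1^{--}$ part of open pair production
over a mass interval, and so it needs the $^3D_1$ wave as well. This is
projected out by
$\av{3(\nn\!\cdot\!\ee^*)(\nn\!\cdot\!{\bf S})-\ee^*\!\cdot{\bf S}}/\sqrt2$.
From (\ref{spin}),
\[
\nn\!\cdot\!{\bf S}=r\,(\nn\!\cdot\!\ee)\,,\qquad
\nn\!\cdot\!{\bf S}_1=r\,(1-1/N)\,(\nn\!\cdot\!\ee)\,.
\]
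We again divide by the projection of the current. The helicity conserving
amplitudes then keep the form (\ref{main}), with each coefficient $X$
replaced by
\begin{equation}
X^D=\frac{(2+r)X-3rX^\parallel}{2(1-r)}\,.
\end{equation}
Here $X^\parallel$ is the average (\ref{aver}) with
$(\nn\!\cdot\!\ee^*)(\nn\!\cdot\!{\bf S})$ in place of $\ee^*\!\cdot{\bf S}$
and $r/3$ in place of $n_S$:
\begin{gather}
a_L^\parallel=\frac{3(\Lambda-1)}{v^2}\,,\qquad
b_L^\parallel=-4c_T^\parallel=\frac{3\,[(2+r^2)\Lambda-3]}{v^2}\,,\nonumber\\
a_T^\parallel=\frac{3(1-r^2\Lambda)}{2v^2}\,,\qquad
b_T^\parallel=\frac{3\,[2+r^2-r^2(4-r^2)\Lambda]}{2v^2}\,.
\end{gather}
For $v\to0$ and the unpolarized gluon this gives
\begin{equation}
\cA_L^D=\tfrac15\left(\cI-8\beta\cJ\right),\qquad
\cA_T^D=\tfrac15\left[7\cI+(8+4\beta)\cJ\right].
\end{equation}
Setting $\cJ=\cI$ reproduces the ratios $(1-8\beta)/5$ and $3(1+4\beta/15)$
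of \cite{IN}, which is a third check. Skewing moves the zero of $\cA_L^D$
from $Q^2=7M^2$ to $Q^2=(8\kappa-1)M^2$.

A narrow resonance contributes $9\pi\Gamma_{ee}M/\alpha^2$ to the integral of
the $e^+e^-$ ratio $R$ over $M^2$. For free quarks the two waves contribute
\[
R_S=\tfrac16N_ce_q^2\,v\,(2+r)^2,\qquad R_D=\tfrac13N_ce_q^2\,v\,(1-r)^2 .
\]
The forward PHD cross section with exact skewing is therefore (\ref{xsec})
with $\Gamma_{ee}M\to(\alpha^2/9\pi)\int\dd M^2R_{S,D}$, summed over both
waves. In other words, the resummed amplitude of Section~4.2 is the $S$ wave
of the duality model, with the measured leptonic width in place of the
adjustable mass interval.

What happens to $L/T$? For the unpolarized gluon and real $\kappa$, the
derivative of $\cA_L/\cA_T$ with respect to $\kappa$ has the sign of
\begin{equation}
-a_Lc_T-\beta\,a_La_T\left(\frac{b_L}{a_L}-\frac{b_T}{a_T}\right).
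\end{equation}
By (\ref{aver}), $b_{L,T}/a_{L,T}$ is the mean of the increasing function
$2(1-r^2/N)$ with the positive weight $s_{L,T}/N$. Since $s_L/s_T$ also
increases with $N$, Chebyshev's inequality gives $b_L/a_L\ge b_T/a_T$.
Moreover $c_T>0$. As long as $\cA_L/\cI$ and $\cA_T/\cI$ stay positive,
skewing thus \emph{lowers} the $S$ wave ratio $\sigma_L/\sigma_T$ for every
$v>0$ and $Q^2>0$.

For the $\rho$ we put $m=0$. Then $w=\beta$, $s_L=N$ and $s_T=s_1=1-N/2$, and
the $S$ and $D$ waves have the same $\cA$. As in \cite{MRT1} we take the gluon
at the scale $D$ and let $\alpha_sF\propto D^\gamma$ with $\gamma>0$. This
inserts a factor $N^\gamma$ into the averages, so that
\[
\cA_L\propto\av{N^\gamma}(\cI-2\beta\cJ)\,,\qquad
\cA_T\propto\av{N^{\gamma-1}(1-N/2)}\big[\cI+(1-2\beta)\cJ\big]\,.
\]
Now $N=\sin^2\theta$, which gives
$\av{N^{\gamma-1}}/\av{N^\gamma}=1+1/(2\gamma)$. Hence
\begin{equation}
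\frac{\sigma_L}{\sigma_T}=\frac{Q^2}{M^2}\left(\frac\gamma{1+\gamma}\right)^2
\left[\frac{2\,(1-2\beta\kappa)}{1+\kappa-2\beta\kappa}\right]^2 .
\label{lt}
\end{equation}
For $\kappa=1$ and $Q^2\gg M^2$ this is the result of \cite{MRT1}. With
(\ref{kappa}), that result is multiplied by
\begin{equation}
\left(\frac2{1+\kappa}\right)^2=\frac{16}{(4+3\lambda+\lambda^2)^2}\,,
\end{equation}
which is 0.74 for $\lambda=0.2$ and 0.64 for $\lambda=0.3$. The change comes
entirely from $\sigma_T$ and persists as $Q^2\to\infty$. It multiplies the
integrand at each angle, so at fixed $\lambda$ it does not rely on the power
law chosen for the scale dependence.

\subsection{The transverse momentum of the gluons}
The model of \cite{Teubner} also integrates over the transverse momentum
$\ell$ of the gluons, and this step can be kept. For $\cJ=\cI$,
Eq.~(\ref{second}) turns the bracket in (\ref{basic}) into the dipole form
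$\frac14D\,\cI\,{\bf b}^2\psi$. At leading order in $\ln(1/x)$ the $\ell$
integral is included by the replacement \cite{RRML,IN}
\[
b^2\,\alpha_sxg\ \to\ \int\frac{\dd\ell^2}{\ell^4}\,\alpha_sf(x,\ell^2)\;
4\,[1-J_0(\ell b)]\,,
\]
where $f=\partial(xg)/\partial\ln\ell^2$. It suffices to treat one Mellin
mode, $\alpha_sf=\gamma\,(\ell^2/\Qb^2)^\gamma\,\alpha_sxg(x,\Qb^2)$ with
$0<{\rm Re}\,\gamma<1$. The integral then multiplies $b^2$ by
\[
\bigg(\frac4{b^2\Qb^2}\bigg)^{\!\gamma}
\frac{\Gamma(1+\gamma)}{(1-\gamma)\,\Gamma(2-\gamma)}\,.
\]
With $\mu^2=D-\kk^2$, the two parts of $\psi$ are proportional to
$K_0(\mu b)$ and $\mu K_1(\mu b)$ in $b$ space. We transform back with
formula 6.576.3 of \cite{GR}, which for $\nu=0,1$ and $Y=\kk^2/\mu^2$ reads
\begin{multline*}
\int_0^\infty\dd b\,b^{3-2\gamma}\mu^\nu K_\nu(\mu b)J_\nu(kb)\\
=4^{1-\gamma}\,\Gamma(2-\gamma)\,\Gamma(2-\gamma+\nu)\,k^\nu\mu^{2\gamma-4}\,
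\hyp(2-\gamma+\nu,2-\gamma;1+\nu;-Y)\,.
\end{multline*}
Call the last Gauss function $G_\nu$. The projected amplitudes become
$\cA_{L,T}=\cI\,H_{L,T}(\gamma)$ with
\begin{equation}
H_T(\gamma)=\frac{\pi\gamma}{\sin\pi\gamma}\,\frac1{n_S}
\av{\frac{N^{\gamma-1}}{(1-w)^{2-\gamma}}
\Big[(s_T-s_1)\,G_0+(2-\gamma)\,s_1\,G_1\Big]}.
\label{H}
\end{equation}
For $H_L$ the square bracket is $s_LG_0$.

In photoproduction this average can be done in closed form. There
$Y=y\sin^2\theta$, $N=r^2(1+Y)$, and the factor in front of the square
bracket is $r^{2\gamma-4}N$. From (\ref{sfac}),
\[
N(s_T-s_1)=r^2\left[1+\frac{rY}{2(1+r)}\right],\qquad
Ns_1=r^2Y\left[\frac{2-r}2-\frac{r^2Y}{2(1+r)}\right].
\]
We expand in $Y$ and use $\av{\sin^{2n}\theta}=n!/(3/2)_n$. Apart from a
common factor
\[
r^{2\gamma-2}\,\frac{(-y)^n\,(2-\gamma)_{n-1}(2-\gamma)_{n-2}}{(3/2)_n\,n!}\,,
\]
the four terms contribute
\begin{multline*}
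(n+1-\gamma)^2(n-\gamma)-\frac{r\,n^2(n-\gamma)}{2(1+r)}
-\frac{2-r}2\,n(n+1-\gamma)(n-\gamma)-\frac{r^2n^2(n-1)}{2(1+r)}\\
=(1-\gamma)\left[An^2+Bn-\gamma(1-\gamma)\right],
\end{multline*}
where $A=(2+3r+2r^2)/[2(1+r)]$ and $B=1-2\gamma-r\gamma/2$. With
$\vartheta=y\,\partial/\partial y$ the average in (\ref{H}) is therefore
\[
r^{2\gamma-2}\left[1-\frac{A\vartheta^2+B\vartheta}{\gamma(1-\gamma)}\right]\Phi_0\,,
\qquad
\Phi_\nu=\hyp\!\left(\nu-\gamma,\,\nu+1-\gamma;\,\nu+\tfrac32;\,-y\right).
\]
The derivative formula and the hypergeometric equation give
\[
\vartheta\Phi_0=\tfrac23\gamma(1-\gamma)\,y\,\Phi_1\,,\qquad
\vartheta^2\Phi_0=v^2\gamma(1-\gamma)\Phi_0
-\big[\tfrac12r^2+(1-2\gamma)v^2\big]\vartheta\Phi_0\,.
\]
Collecting terms we find, for $Q^2=0$,
\begin{align}
H_T(\gamma)=\frac{\pi\gamma}{\sin\pi\gamma}\,\frac{3\,r^{2\gamma-1}}{2(2+r)}
\bigg\{&(1+r)(2r-1)\,\Phi_0\nonumber\\
+\frac y3\bigg[&\frac{2+2r-3r^2-2r^3}{1+r}+2\gamma\,(4r^2+2r-1)\bigg]\Phi_1\bigg\}\,.
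\label{Hclosed}
\end{align}
The derivation assumed $y<1$, and the result extends to all $y>0$ by
analyticity. This is the impact factor needed to resum the leading
high-energy logarithms, to all orders in $v$. Its expansion begins
\[
H_T(\gamma)=\frac{\pi\gamma}{\sin\pi\gamma}
\left[1-\tfrac23(1-\gamma)^2v^2+\ldots\right].
\]
At $\gamma=0$ it equals $a_T-b_T+c_T$, as (\ref{main}) requires. At
$\gamma=1$ the factor multiplying $\pi\gamma/\sin\pi\gamma$ is exactly one for
all $v$. This must be so, because very hard gluons probe only the wave
function at the origin, which is fixed by $\Gamma_{ee}$.

Skewing and the $\ell$ integral can now be combined without double counting:
\begin{align}
\cA_T&=\cI\,\big[H_T(\gamma)+(\kappa-1)(c_T-\beta b_T)\big]\,,\nonumber\\
\cA_L&=\cI\,\big[H_L(\gamma)-(\kappa-1)\,\beta b_L\big]\,,
\label{final}
\end{align}
with $\cI$ and $\kappa$ from (\ref{kappa}). For $\gamma\to0$ this is the exact
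leading order collinear amplitude at any $\lambda$. For $\lambda\to0$ it is
the leading $\ln(1/x)$ amplitude at any $\gamma$. Mixed terms of order
$\lambda\gamma$ are not determined. The first term in each bracket is what the
scheme of \cite{Teubner} gives for the $S$ wave, and the second is missing
there.

\section{Summary}
We have obtained the two gluon amplitude for elastic vector meson production
in closed form to all orders in the quark velocity, for any $Q^2$, any $\xi$
and all helicities. The unpolarized gluon enters through the two integrals
$\cI$ and $\cJ$, whose coefficients are elementary functions. Both are finite
if the gluon distribution has a H\"older continuous slope at $x=\xi$. At small
$x$ one needs, besides $R_g$, the factor $\kappa=(1+\lambda)(1+\lambda/2)$. It
strengthens the Fermi motion suppression of $J/\psi$ photoproduction and
lowers $L/T$ in the duality model. For photoproduction the leading
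high-energy logarithms are also available in closed form to all orders in $v$.

The formulae are exact statements about the quark-antiquark sector at leading
order in $\alpha_s$, supplemented by these logarithms. Operators with explicit
gluon fields are not included, and the relation among the matrix elements
used in Section~4.2 has its own corrections of relative order $v^2$. The
resummation therefore covers a well defined class of higher orders and is not
the complete order $v^4$. Nor does it address the infrared problem at order
$\alpha_sv^2$ \cite{ChenChen}. For the $\rho$ we have kept the assumptions of
the duality model, including its treatment of the end points in $z$. The
numbers quoted are evaluations of the closed formulae, and we have not
refitted any data. Given the size of the term proportional to $\kappa-1$, it
should be included when the gluon distribution is next extracted from this
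process.

\end{document}
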